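\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{ex}{Example}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\BM}{BM}
\DeclareMathOperator{\lcm}{lcm}

\title[Generalized Fermat equations of genus zero]{Integral Brauer--Manin obstructions on generalized Fermat equations of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the signatures $(p,q,r)$ of genus zero for which the Brauer--Manin obstruction decides, for all coefficients, whether $Ax^p+By^q=Cz^r$ has a solution in coprime integers. They are $(2,2,r)$ and $(2,3,3)$, where this follows from a theorem of Santens. In every other signature of genus zero we construct infinitely many insoluble equations with no Brauer--Manin obstruction.
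\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Given integers $p,q,r\geq 2$, one would like to know for which non-zero integers $A,B,C$ the generalized Fermat equation
\begin{equation}\label{fermat}
Ax^p+By^q=Cz^r
\end{equation}
has a primitive solution, that is, an integral solution with $\gcd(x,y,z)=1$. Local conditions are not enough, even in the spherical case $1/p+1/q+1/r>1$. Darmon and Granville \cite{DG} found counterexamples coming from class groups of quadratic fields, and this phenomenon was studied further in \cite{BP} and \cite{DKKRSW}. Primitive solutions correspond to integral points on a stacky curve. Santens \cite{San} proved that the Brauer--Manin obstruction is the only obstruction to strong approximation on a stacky curve with finite abelian geometric fundamental group. This covers the signatures $(2,2,r)$ and $(2,3,3)$. For the two other spherical signatures, his results give the sufficiency of the finer obstruction of finite descent.

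In this note we ask whether the Brauer--Manin obstruction suffices in the other cases where the underlying curve has genus zero. These cases include $(2,3,4)$, $(2,3,5)$ and infinitely many hyperbolic signatures, for instance all those in which one exponent is prime to the other two.

We show that the answer is negative in each of them. For $r=4$ or $5$ and almost all squarefree $a$ prime to $7$, the equation $a^2x^2+y^3=7z^r$ has primitive local solutions satisfying the Brauer--Manin conditions, and no primitive solution (Theorem \ref{spherical}). There are infinitely many such equations in every hyperbolic signature of genus zero (Theorem \ref{hyperbolic}). The list given by Santens's theorem is therefore complete (Corollary \ref{classification}). An explicit example, which can be checked by hand, is
$$x^2+z^4=65^3y^3$$
(Proposition \ref{explicit}).

The closest earlier work, besides \cite{San}, is the thesis of Edwards \cite{Edw} on the signatures $(2,3,r)$, which builds on the parametrizations of Beukers \cite{Beu}. To my knowledge it contains a counterexample to the Hasse principle with $r=5$. The Brauer group is constant in that signature, so the first example of signature $(2,3,5)$ should be credited to him. That a non-abelian fundamental group produces obstructions beyond the Brauer group goes back to Harari \cite{Har}; see \cite{Dem} for integral points on homogeneous spaces. Liu and Xu \cite{LX} turn failures of strong approximation into failures of the integral Hasse principle by changing the model. We also change the model, but here the new model has to be again of the form \eqref{fermat}.

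Our coefficients are pairwise coprime but not squarefree, and the method does not give squarefree examples. Nor does it apply in positive genus, where the problem contains the question of the sufficiency of the Brauer--Manin obstruction for rational points on twisted Fermat curves.

\subsection*{Some notation}
Cohomology of schemes is \'etale cohomology, $\mu$ is the sheaf of all roots of unity, and $\overline V=V\times_\Q\overline\Q$ for a $\Q$-variety $V$. We order the exponents so that $p\leq q\leq r$.

Let $\cU$ be the complement of the zero section in the affine $\Z$-scheme \eqref{fermat}, so that $\cU(\Z)$ is the set of primitive solutions. Its generic fibre $U$ is a smooth geometrically integral surface. We put $\Br(U)=H^2(U,\Gm)$ and
$$\BM(\cU)=\Big(U(\mathbf R)\times\prod_\ell\cU(\Z_\ell)\Big)^{\Br(U)}\supset\cU(\Z);$$
see \cite[\S1]{CTX} for the integral Brauer--Manin obstruction.

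Let $m=\lcm(p,q,r)$. The group $\Gm$ acts on $\cU$ with weights $m/p$, $m/q$, $m/r$. The coarse quotient of $U$ is a smooth projective curve, whose genus $g$ is called the \emph{genus of the signature}. It is given by
\begin{equation}\label{genus}
2-2g=\gcd(p,q)+\gcd(q,r)+\gcd(r,p)-pqr/m .
\end{equation}
A signature is spherical, Euclidean or hyperbolic according as $1/p+1/q+1/r$ is $>1$, $=1$ or $<1$. The spherical signatures $(2,2,r)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ have genus zero, and the three Euclidean ones have genus one.

The space $U(\mathbf C)$ has the homotopy type of the Brieskorn manifold $\Sigma=\Sigma(p,q,r)$, a closed oriented $3$-manifold with first Betti number $2g$. The group $H_1(\Sigma,\Z)$ vanishes if $p,q,r$ are pairwise coprime, and it has order $3$ for the signature $(2,3,4)$. We refer to \cite{Bri}, \cite{Mil} and \cite{OW} for these classical facts.

\section{The Brauer group}

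In this section we give a criterion for a family of local points to be orthogonal to the whole Brauer group, which need not be finite modulo constants. Call a morphism of $\Q$-varieties $f:W\to U$ \emph{admissible} if $W$ is geometrically connected and $f^*:H^1(\overline U,\mu)\to H^1(\overline W,\mu)$ is zero.

\begin{prop}\label{brauer}
Suppose that the signature has genus zero.
\begin{enumerate}
\item If $f:W\to U$ is admissible, then $f^*\Br(U)$ is contained in the image of $\Br(\Q)$. Hence every adelic point $(P_v)$ of $U$ such that $P_v\in f(W(\Q_v))$ for all $v$ is orthogonal to $\Br(U)$.
\item For every $P\in U(\Q)$ there is an admissible finite \'etale cover $f:W\to U$ with $P\in f(W(\Q))$.
\end{enumerate}
\end{prop}

\begin{rem}\label{coprime}
If $p,q,r$ are pairwise coprime, the identity of $U$ is admissible and $\Br(U)$ is constant. The technique of lifting local points to a cover on which all Brauer classes become constant is used in \cite[\S\S2--3]{Dem} for homogeneous spaces.
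\end{rem}

\begin{proof}
Since $g=0$, the group $H_1(\Sigma,\Z)$ is finite, and Poincar\'e duality gives $H_2(\Sigma,\Z)\cong H^1(\Sigma,\Z)=0$. By the comparison theorem, $H^2(\overline U,\mu)=0$.

(1) The group $\Br(U)$ is torsion because $U$ is smooth. By the Kummer sequence, any $\alpha\in\Br(U)$ thus comes from a class $\beta\in H^2(U,\mu)$. Consider the Hochschild--Serre spectral sequences of $U$ and $W$ with coefficients in $\mu$. The class $\beta$ vanishes on $\overline U$, so it has an image in $H^1(\Q,H^1(\overline U,\mu))$. By functoriality, $f^*\beta$ vanishes on $\overline W$, and its image in $H^1(\Q,H^1(\overline W,\mu))$ is zero because $f$ is admissible. So $f^*\beta$ comes from $H^2(\Q,H^0(\overline W,\mu))=H^2(\Q,\mu)$, and $f^*\alpha$ comes from some $c\in\Br(\Q)$. For $(P_v)$ as in the statement,
$$\sum_v\mathrm{inv}_v\,\alpha(P_v)=\sum_v\mathrm{inv}_v\,c=0 .$$

(2) The point $P$ gives a decomposition $\pi_1(U)=\pi_1(\overline U)\rtimes\mathrm{Gal}(\overline\Q/\Q)$. The closed derived subgroup $D$ of $\pi_1(\overline U)$ has finite index, since $H_1(\Sigma,\Z)$ is finite. The cover attached to the open subgroup $D\rtimes\mathrm{Gal}(\overline\Q/\Q)$ has a rational point above $P$. Over $\overline\Q$ it is the maximal abelian \'etale cover of $\overline U$, so it is admissible.
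\end{proof}

We shall need two explicit admissible morphisms. In both, $w$ runs over the affine space underlying a number field $E$, and $N$ is the norm of $E/\Q$.

\begin{lem}\label{covers}
The following morphisms $f:W\to U$ are admissible.
\begin{enumerate}
\item The surface $U$ is $X^2+Y^3=dZ^4$ with $d$ not a square, $E=\Q(\sqrt d)$,
$$W=\{(X,Z,w)\neq0:\ w^3=X+\sqrt d\,Z^2\},$$
and $f$ is given by $Y=-N(w)$.
\item The surface $U$ is $X^p-2^rY^p=Z^r$ with $\gcd(p,r)=1$, $E=\Q(\theta)$ with $\theta^p=2$,
$$W=\{(X,Y,w)\neq0:\ w^r=X-\theta^rY\},$$
and $f$ is given by $Z=N(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\overline\Q$ we use as coordinates the images $w_i$ of $w$ under the embeddings of $E$.

(1) The variety $\overline W$ is the connected surface $w_1^3-w_2^3=2\sqrt d\,Z^2$ with the origin removed. The group $\mu_3$ acts freely on it by $(w_1,w_2,Z)\mapsto(\zeta w_1,\zeta^{-1}w_2,Z)$. The invariants are generated by $w_1^3$, $w_2^3$, $w_1w_2$ and $Z$, so the quotient is $\overline U$. This non-trivial torsor generates the group $H^1(\overline U,\mu)$, which has order $3$, and it becomes trivial on $\overline W$.

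(2) Let $\theta_1,\dots,\theta_p$ be the conjugates of $\theta$, and put $\lambda_i=X-\theta_i^rY$. As $\gcd(p,r)=1$, these linear forms are pairwise independent and their product is $X^p-2^rY^p$. The equations of $\overline W$ are $w_i^r=\lambda_i$. At most one $w_i$ vanishes at any point, so $\overline W$ is smooth by the Jacobian criterion. Eliminating $X$ and $Y$ shows that it is the punctured cone over an intersection of $p-2$ hypersurfaces in $\mathbf P^{p-1}$, so it is connected.

The affine surface $X^p-2^rY^p=Z^r$ is normal and positively graded. Hence the units on $\overline U$ are constant, and $H^1(\overline U,\mu)$ is the torsion subgroup of $\Pic(\overline U)$. Since $\gcd(p,r)=1$, the map $(X:Y)$ makes the open set $\{Z\neq0\}$ a $\Gm$-torsor over the complement of $p$ points in $\mathbf P^1$. This open set therefore has trivial Picard group, and $\Pic(\overline U)$ is generated by the curves $L_i=\{Z=\lambda_i=0\}$. Now $\mathrm{div}(\lambda_i)=rL_i$. Thus $H^1(\overline U,\mu)$ is generated by $\mu_r$-torsors given generically by the $r$-th roots of the $\lambda_i$. On the smooth variety $\overline W$ these torsors are generically trivial, hence trivial.
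\end{proof}

\section{Brauer--Manin obstruction for spherical signatures}

In the spherical case the primitive solutions come in infinite families, and we have to exclude each family by a congruence.

\begin{theo}\label{spherical}
Let $r\in\{4,5\}$. For a squarefree integer $a\geq1$ prime to $7$, let $\cU_a$ be the scheme attached to
$$a^2x^2+y^3=7z^r .$$
Then $\BM(\cU_a)\neq\emptyset$ for every such $a$, whereas $\cU_a(\Z)=\emptyset$ for all such $a$ outside a set of density zero.
\end{theo}

\begin{proof}
The substitution $(X,Y,Z)=(ax,y,z)$ identifies $\cU_a$ over $\Z[1/a]$ with the scheme $\cU_1$ defined by $X^2+Y^3=7Z^r$. Let $U$ be their common generic fibre. It has the rational points
$$P=(1,-1,0),\qquad P'=\begin{cases}(0,7^3,7^2)&\text{if }r=4,\\(0,7^2,7)&\text{if }r=5.\end{cases}$$
Both lift to rational points of a single admissible $W\to U$. For $r=5$ take $W=U$. For $r=4$ take the cover of Lemma \ref{covers}(1) with $d=7$, and the points with $w=1$ and $w=7\sqrt7$. Put $P_v=P'$ if $v$ divides $a$, and $P_v=P$ otherwise. These points are integral on $\cU_a$, and Proposition \ref{brauer} gives $(P_v)\in\BM(\cU_a)$.

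The second assertion rests on the following lemma.

\begin{lem}\label{primes}
There are finitely many sets of primes $\mathcal P_1,\dots,\mathcal P_n$, each of positive density, with the following property: for every $(X,Y,Z)\in\cU_1(\Z)$, one of these sets contains no divisor of $X$.
\end{lem}

\begin{proof}
If $Z=0$ then $X=\pm1$, and the set of all primes will do. Suppose that $Z\neq0$. If $7$ divided one of $X,Y$, it would divide both, and then also $Z$. So $7\nmid XY$. Any other prime divides at most one of $X,Y,Z$. Put
$$t=\frac{Y^3}{7Z^r},\qquad\text{so that}\qquad 1-t=\frac{X^2}{7Z^r}.$$
We use the classical polynomials $\varphi$ of degree $r$ given by
\begin{align*}
r=4:&\quad\varphi=u^3(4-3u),& 1-\varphi&=(u-1)^2(3u^2+2u+1),\\
r=5:&\quad\varphi=\frac{(u+3)^3(u^2+11u+64)}{1728},&1-\varphi&=-\frac{u(u^2+10u+45)^2}{1728},
\end{align*}
and we set $K=\Q[u]/(\varphi(u)-t)$.

The valuation $v_7(t)=-1-r\,v_7(Z)$ is negative and prime to $r$. The coefficients of $\varphi$ are $7$-integral and the leading one is a unit. By the Newton polygon, $K$ is a field of degree $r$, totally ramified at $7$.

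We next check that $K$ is unramified at each prime $\ell>7$ (this is a case of \cite{Bec}; compare \cite{DG}). From the formulas, distinct roots of $\varphi(1-\varphi)$ are $\ell$-integral and remain distinct modulo $\ell$, and the multiple ones account for all $r-1$ roots of $\varphi'$. Let $R$ be the ring of integers of the maximal unramified extension of $\Q_\ell$.
\begin{itemize}
\item If $\ell\nmid XYZ$, then $\varphi-t$ is separable of degree $r$ modulo $\ell$.
\item If $\ell\mid X$, let $\rho\in R$ be a root of $1-\varphi$, of multiplicity $e\in\{1,2\}$. Then $v_\ell(1-t)=ek$ for an integer $k>0$. Substitute $u=\rho+\ell^ks$ in $1-\varphi(u)=1-t$ and divide by $\ell^{ek}$. The equation reduces modulo $\ell$ to $s^e=c$ with $c\neq0$, so it has $e$ solutions in $R$ by Hensel's lemma. As $\rho$ varies we obtain all $r$ roots of $\varphi-t$.
\item If $\ell\mid Y$, the same argument applies to the roots of $\varphi$, whose multiplicities divide $3$.
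\item If $\ell\mid Z$, it applies after the substitution $u=\ell^{-v_\ell(Z)}s$, with $e=r$.
\end{itemize}
By Hermite's theorem, $K$ therefore belongs to a finite list of fields.

Let $\mathcal P_K$ be the set of primes $\ell>7$ which are inert in $K$ and split in $\Q(\sqrt{-2})$. In the Galois closure of $K(\sqrt{-2})$, an inertia group at $7$ is tame, hence cyclic. It permutes the $r$ embeddings of $K$ transitively and it fixes $\sqrt{-2}$. A generator is thus an $r$-cycle fixing $\sqrt{-2}$. By Chebotarev's theorem, $\mathcal P_K$ has positive density.

Finally, suppose that some $\ell\in\mathcal P_K$ divides $X$. Then $\varphi-t\equiv\varphi-1\pmod\ell$, and this polynomial has a simple root in $\mathbf F_\ell$. For $r=5$ it is $u=0$. For $r=4$ it is a root of $3u^2+2u+1$, whose discriminant is $-8$. So $K$ embeds in $\Q_\ell$, which is impossible since $\ell$ is inert.
\end{proof}

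Let now $(x,y,z)\in\cU_a(\Z)$. The triple $(ax,y,z)$ is primitive. Indeed, if a prime $\ell$ divides $y$ and $z$, then $\ell^3$ divides $a^2x^2$, and $\ell$ divides $x$ because $a$ is squarefree. By Lemma \ref{primes}, there is an $i$ such that $a$ has no prime factor in $\mathcal P_i$. The integers with this property have upper density at most
$$\sum_{i=1}^n\ \prod_{\ell\in\mathcal P_i}\Big(1-\frac1\ell\Big)=0,$$
which proves the theorem.
\end{proof}

\section{Brauer--Manin obstruction for hyperbolic signatures}

Here we use the theorem of Darmon and Granville \cite[Theorem 2]{DG}: if the signature is hyperbolic, then for any non-zero $A,B,C$ the equation \eqref{fermat} has only finitely many primitive solutions. We exclude them by congruences, chosen so that they preserve the Brauer--Manin conditions and create no new solutions.

\begin{theo}\label{hyperbolic}
Let $(p,q,r)$ be a hyperbolic signature of genus zero. There are infinitely many triples $(A,B,C)$ of pairwise coprime non-zero integers such that
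$$\BM(\cU)\neq\emptyset\qquad\text{and}\qquad\cU(\Z)=\emptyset .$$
\end{theo}

\begin{ex}
In signature $(2,3,7)$ one can take $4x^2+27y^3=z^7$. The point $(0,1/3,1)$ is integral at $2$, the point $(1/2,0,1)$ is integral elsewhere, and the Brauer group is constant by Remark \ref{coprime}. A primitive solution would give a primitive solution $(2x,3y,z)$ of $X^2+Y^3=Z^7$. By \cite{PSS}, the primitive solutions of this equation with $X$ even are $\pm(0,1,1)$ and $(\pm21063928,-76271,17)$. In none of them is $Y$ divisible by $3$.
\end{ex}

\begin{proof}
\emph{First case: $p<q$.} Let $\cU_0$ be the scheme attached to
$$X^p+2Y^q=3Z^r ,$$
and let $U$ be its generic fibre. The finite set $\cU_0(\Z)$ contains $P=(1,1,1)$. It contains no point with $X=0$, since $2Y^q=3Z^r$ forces first $Z$ and then $Y$ to be even.

Let $f:W\to U$ be the cover attached to $P$ by Proposition \ref{brauer}(2). Choose a number field $F$ and a point of $W(F)$ whose image has the form $P'=(0,\eta,\zeta)$, with $\eta,\zeta\in F^*$. There are infinitely many primes $\ell>3$ with the following three properties: $\ell$ splits completely in $F$; the elements $\eta,\zeta$ are units above $\ell$; and $\ell$ divides the first coordinate of no point of $\cU_0(\Z)$. For such a prime, let $\cU$ be given by
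$$\ell^px^p+2y^q=3z^r .$$
The substitution $(X,Y,Z)=(\ell x,y,z)$ identifies $\cU$ with $\cU_0$ over $\Z[1/\ell]$.

Embed $F$ in $\Q_\ell$, and put $P_\ell=P'$ and $P_v=P$ for $v\neq\ell$. These points are integral on $\cU$ and lift to $W$. By Proposition \ref{brauer}(1), they define an element of $\BM(\cU)$.

Suppose that $(x,y,z)\in\cU(\Z)$. By the choice of $\ell$, the triple $(\ell x,y,z)$ is not primitive, so $\ell$ divides $y$ and $z$. Then $\ell^q$ divides $\ell^px^p$. Since $q>p$, the prime $\ell$ divides $x$, a contradiction.

\emph{Second case: $p=q$.} The signature is hyperbolic, so $p\geq3$. Formula \eqref{genus} reads $2g=(p-2)(\gcd(p,r)-1)$. Hence $\gcd(p,r)=1$, and $r>p$. Let $\cU_0$ be the scheme attached to
$$X^p-2^rY^p=Z^r ,$$
and let $f:W\to U$ be the morphism of Lemma \ref{covers}(2). The points $(X,Y,w)=(1,0,1)$ and $(0,-1,\theta)$ of $W(\Q)$ map to the primitive solutions
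$$P=(1,0,1),\qquad P'=(0,-1,N(\theta)).$$

The polynomial $T^p-2^r$ is irreducible, since its root $\theta^r$ generates $\Q(\theta)$. A transitive group on at least two letters contains an element without fixed point. By Chebotarev's theorem, the polynomial thus has no root modulo infinitely many primes. Among these choose two distinct odd primes $\ell,\ell'$ which divide no non-zero coordinate of a point of the finite set $\cU_0(\Z)$. Let $\cU$ be given by
$$\ell^px^p-2^r\ell'^{\,p}y^p=z^r ,$$
and identify it with $\cU_0$ over $\Z[1/\ell\ell']$ through $(X,Y,Z)=(\ell x,\ell'y,z)$.

The point $P'$ is integral on $\cU$ at $\ell$, and $P$ is integral on $\cU$ at all other primes. As before, $\BM(\cU)\neq\emptyset$.

Suppose that $(x,y,z)\in\cU(\Z)$. If $(X,Y,Z)=(\ell x,\ell'y,z)$ were primitive, the choice of $\ell$ and $\ell'$ would give $X=Y=0$, hence $Z=0$, which is absurd. So $X,Y,Z$ have a common prime factor $\pi$, and $\pi\in\{\ell,\ell'\}$. Since $(x,y,z)$ is primitive, $X/\pi$ and $Y/\pi$ are not both divisible by $\pi$. Dividing the equation by $\pi^p$ and using $r>p$, we find
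$$(X/\pi)^p\equiv2^r(Y/\pi)^p\pmod\pi .$$
Thus $T^p-2^r$ has a root modulo $\pi$, a contradiction.
\end{proof}

\begin{cor}\label{classification}
For a signature of genus zero, the following are equivalent.
\begin{enumerate}
\item For all non-zero integers $A,B,C$, if $\BM(\cU)\neq\emptyset$ then $\cU(\Z)\neq\emptyset$.
\item The signature is $(2,2,r)$ or $(2,3,3)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorems \ref{spherical} and \ref{hyperbolic} show that (1) implies (2).

For the converse, let $\mathcal X=[\cU/\Gm]$. Over $\overline\Q$ this is a projective line with at most two stacky points in signature $(2,2,r)$, and with three stacky points of order $2$ in signature $(2,3,3)$. Its geometric fundamental group is therefore finite and abelian. A point of $\BM(\cU)$ gives an integral adelic point of $\mathcal X$ orthogonal to $\Br(\mathcal X_\Q)$. By the theorem of Santens recalled in the introduction, $\mathcal X$ has a rational point which is integral at every prime. By Hilbert's Theorem 90 it lifts to $U(\Q)$. Since $\Z$ is principal, a translate of the lift by an element of $\Gm(\Q)$ is a primitive solution.
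\end{proof}

\begin{rem}
By functoriality, the examples of Theorems \ref{spherical} and \ref{hyperbolic} are not explained by the Brauer group of the stacky curve $[U/\Gm]$ either. When $p,q,r$ are pairwise coprime, $\pi_1(\overline U)$ is perfect. Every torsor over $U$ under a finite solvable group is then constant, so the Brauer--Manin obstruction applied to such torsors gives nothing more.
\end{rem}

\section{An explicit example of signature $(2,3,4)$}

Theorem \ref{spherical} does not name a suitable integer $a$, because it depends on the list of fields in Lemma \ref{primes}. In this section we replace that lemma by an elementary descent.

\begin{prop}\label{explicit}
Let $\cU$ be the scheme attached to $x^2+z^4=65^3y^3$. Then $\BM(\cU)\neq\emptyset$ and $\cU(\Z)=\emptyset$.
\end{prop}

\begin{proof}
Apply Lemma \ref{covers}(1) with $d=-1$, $(X,Y,Z)=(x,-65y,z)$ and $w=u+iv$. The admissible cover is given by
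\begin{equation}\label{gauss}
z^2=v(3u^2-v^2),\qquad x=u(u^2-3v^2),\qquad 65y=u^2+v^2 .
\end{equation}
At the places other than $5$ and $13$, take $(u,v,z)=(1,0,0)$. At $\ell\in\{5,13\}$, take $(u,v,z)=(\iota,-1,2)$ with $\iota\in\Z_\ell$ and $\iota^2=-1$. The images $(1,1/65,0)$ and $(-4\iota,0,2)$ are integral on $\cU$ at the relevant primes. So $\BM(\cU)\neq\emptyset$ by Proposition \ref{brauer}.

Suppose that $(x,y,z)\in\cU(\Z)$. A common prime factor $\ell$ of $x$ and $z$ would be $5$ or $13$, with $v_\ell(x^2+z^4)=3$. But this valuation is $2$ or at least $4$. So $\gcd(x,z)=1$. Moreover $x$ and $z$ are not both odd, since a cube is not congruent to $2$ modulo $4$. Hence $x+iz^2$ is prime to its conjugate, and it is a cube in $\Z[i]$. So \eqref{gauss} holds with coprime integers $u,v$ of opposite parity. As $65$ divides $u^2+v^2$, both are prime to $65$.

Assume that $3\mid v$. Then $n=(3u^2-v^2)/3$ is prime to $3v$, it is congruent to $1$ modulo $3$, and $3vn=z^2$. So $n$ is a square. But $3n\equiv-4v^2\equiv v^2\not\equiv0\pmod5$, and $3$ is not a square modulo $5$.

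Therefore $3\nmid v$. The integers $v$ and $3u^2-v^2$ are then coprime, and the second is odd and congruent to $-1$ modulo $3$. So $v=-s^2$ and $3u^2-v^2=-t^2$, with $t$ odd and prime to $s$. This gives
$$s^4-t^2=3u^2 .$$
If $s$ were even, $u$ would be odd and we would get $-1\equiv3\pmod8$. So $s$ is odd and $u$ is even. The positive integers $(s^2\pm t)/2$ are coprime and have product $3(u/2)^2$, so they equal $a^2$ and $3b^2$ in some order. Thus $s^2=a^2+3b^2$, $u=\pm2ab$ and
$$65y=u^2+s^4=(a^2+b^2)(a^2+9b^2).$$
Modulo $13$ we obtain $s^2\equiv2b^2$ or $s^2\equiv-6b^2$, with $b\not\equiv0$. Neither $2$ nor $-6$ is a square modulo $13$, and this contradiction ends the proof.
\end{proof}

\begin{thebibliography}{DKKRSW}

\bibitem[Bec]{Bec} S. Beckmann, \emph{On extensions of number fields obtained by specializing branched coverings}, J. reine angew. Math. 419 (1991).

\bibitem[Beu]{Beu} F. Beukers, \emph{The Diophantine equation $Ax^p+By^q=Cz^r$}, Duke Math. J. 91 (1998).

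\bibitem[BP]{BP} M. Bhargava and B. Poonen, \emph{The local-global principle for integral points on stacky curves}, J. Algebraic Geom. 31 (2022).

\bibitem[Bri]{Bri} E. Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. 2 (1966).

\bibitem[CTX]{CTX} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. 145 (2009).

\bibitem[DG]{DG} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995).

\bibitem[Dem]{Dem} C. Demarche, \emph{Obstructions de Brauer--Manin enti\`eres sur les espaces homog\`enes \`a stabilisateurs finis nilpotents}, Bull. Soc. Math. France 145 (2017).

\bibitem[DKKRSW]{DKKRSW} J. Duque-Rosero, C. Keyes, A. Kobin, M. Roy, S. Sankar and Y. Wang, \emph{The integral Hasse principle for stacky curves associated to a family of generalized Fermat equations}, arXiv:2509.13248.

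\bibitem[Edw]{Edw} J. Edwards, \emph{Platonic solids and solutions to $X^2+Y^3=dZ^r$}, thesis, Utrecht, 2005.

\bibitem[Har]{Har} D. Harari, \emph{Weak approximation and non-abelian fundamental groups}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

\bibitem[LX]{LX} Q. Liu and F. Xu, \emph{Very strong approximation for certain algebraic varieties}, Math. Ann. 363 (2015).

\bibitem[Mil]{Mil} J. Milnor, \emph{On the $3$-dimensional Brieskorn manifolds $M(p,q,r)$}, in Knots, groups, and $3$-manifolds, Ann. of Math. Studies 84, 1975.

\bibitem[OW]{OW} P. Orlik and P. Wagreich, \emph{Isolated singularities of algebraic surfaces with $\mathbf C^*$ action}, Ann. of Math. 93 (1971).

\bibitem[PSS]{PSS} B. Poonen, E. Schaefer and M. Stoll, \emph{Twists of $X(7)$ and primitive solutions to $x^2+y^3=z^7$}, Duke Math. J. 137 (2007).

\bibitem[San]{San} T. Santens, \emph{The Brauer--Manin obstruction for stacky curves}, arXiv:2210.17184.

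\end{thebibliography}

\end{document}
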